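\documentclass{article}

\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakw}{\mathfrak{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xalg}{\mathfrak X_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Algebraic Vector Fields on Compact Homogeneous Spaces\\ have Two Explicit Generators}
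\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jiang and Chen have recently shown that the Lie algebra of algebraic vector fields on a compact homogeneous space is generated by two elements.
We give a short proof of their theorem.
It needs no degree-growth theorem, no multiplicity bounds, and no general position argument, and it treats tori together with all other spaces.
It also yields a closed formula for the two generators.
\end{abstract}

\section{Introduction and main results}\label{sec:introduction}

Consider a compact Lie group $K$, with Lie algebra $\frakk$, acting smoothly and transitively on a connected manifold $M$ of positive dimension; such an $M$ is a {\it compact homogeneous space}.
The group acts on functions and on vector fields by push-forward.
A smooth function or vector field is {\it algebraic} if its translates under $K$ lie in a finite-dimensional space.
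The algebraic vector fields form a real Lie algebra $\xalg(M)$, and $\Lie\{W_1,W_2\}$ stands for the smallest Lie subalgebra containing $W_1$ and $W_2$.

The purpose of this paper is to give a short proof of the main theorem of Jiang and Chen~\cite{JC}:

\begin{mainthm}\label{thm:main}
Let $M$ be a compact homogeneous space. Then, $\xalg(M)=\Lie\{W_1,W_2\}$ for some $W_1,W_2\in\xalg(M)$.
\end{mainthm}

Writing $R_X$ for the vector field induced by $X\in\frakk^\C$, our generators are
\begin{equation}\label{eq:generators}
W_1:=R_T
\quad\mbox{and}\quad
W_2:=\operatorname{Re}\Bigl(\sum_{\alpha\in\Delta^+}R_{E_\alpha}
+\sum_{i=1}^p\sum_{j=1}^q\bigl(u_i^{n_{ij}}+u_i^{n_{ij}+1}\bigr)R_{Y_j}\Bigr).
\end{equation}
In this formula, $T$ lies off finitely many hyperplanes in a maximal abelian subalgebra of $\frakk$, the $E_\alpha$ are positive root vectors, the $u_i$ are highest weight functions on $M$, the $Y_j$ are lowest weight vectors of minimal ideals of $\frakk^\C$, and the $n_{ij}$ are distinct powers of one integer.
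Theorem~\ref{thm:explicit} gives the precise statement.
In~\cite{JC}, the second generator involves a vector field in general position, and explicit pairs are given only for tori and spheres.

Since $W_1$ is induced by an element of $\frakk$, the consequences of Theorem~\ref{thm:main} drawn in~\cite[Section~1]{JC} apply to the pair~\eqref{eq:generators}.
In particular, its two flows generate a dense subgroup of the identity component of the diffeomorphism group of $M$.

Finite generating sets for spheres, real projective spaces, and tori go back to Lukatskii, whose work is surveyed in~\cite[Section~1]{JC}.
The case $M=S^2$ of Theorem~\ref{thm:main} has been established in~\cite{JCS2}, and pairs of flows that generate dense groups of diffeomorphisms of spheres have been found in~\cite{DeTurck}.
The polynomial vector fields on affine space are also $2$-generated~\cite{Beldiev,BP}.
For an arbitrary smooth complex affine variety, finite generation has been shown in~\cite[Theorem~1.1]{Bouaziz}; that statement does not bound the number of generators, and we do not use it.

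The proof of Theorem~\ref{thm:main} in~\cite{JC} has two parts.
The first shows that, for an equivariant embedding of $M$, the combinations of the $R_X$ with coefficients of degree at most one generate $\xalg(M)$, apart from one exception.
It rests on an extension of the degree-growth theorem~\cite[Theorem~1]{JC3}, with further arguments for the center of $\frakk$ and for tori.
The second part bounds the multiplicities in the module of degree-one vector fields, constructs an embedding for which they are small, and finds $W_2$ by means of Burnside's theorem and a Zariski open condition; tori are again handled separately.

Two observations allow us to do without these steps.
First, one need not produce the vector fields degree by degree.
It is enough to obtain $fR_H$, for one element $H$ of each minimal ideal of $\frakk$ and all $f$ in {\it some} nonzero ideal of functions, since homogeneity then gives the rest.
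Such an ideal comes from the Witt relation alone, if the factors of a monomial are multiplied in a suitable order (Lemma~\ref{lem:witt}).
Second, $u_i^nR_{Y_j}$ generates, as a $K$-module, all the vector fields $u_i^nR_X$ with $X$ in the ideal of $Y_j$.
Giving each pair $(i,j)$ its own exponent then separates the eigenvalues of $\ad_{W_1}$, and multiplicities never enter.
Our argument does not recover the auxiliary result of~\cite{JC} on generation in degree one.

Several ingredients are taken from earlier work.
The interpolation argument is due to Kuranishi~\cite{Kuranishi}.
The choice of $W_1$, the presence of root vectors in $W_2$, and the use of two coprime powers of a highest weight vector to spread out weights come from~\cite[Section~3]{JC}.
The strategy of finding a nonzero ideal of coefficients and enlarging it by homogeneity is that of Kaliman and Kutzschebauch~\cite[Sections~2 and~3]{KK}.
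The Witt relation for multiples of one vector field is also used in~\cite[Section~2]{JC3} and~\cite[Section~3]{Bouaziz}.
Finally, it is classical that the tensor product of a highest and a lowest weight vector is cyclic (cf.~\cite{PRV}).

After fixing notation, we prove in Section~\ref{sec:invariant} a criterion for a $K$-invariant Lie subalgebra to be all of $\xalg(M)$.
Section~\ref{sec:generators} deduces Theorem~\ref{thm:main} from it and ends with examples.
The proofs rely only on textbook facts about compact groups and their representations~\cite{BtD,OV,Humphreys}.

\xc{Notation:}
We write $\N$ for the positive integers, $\mathrm i$ for the imaginary unit, $U^\C$ for the complexification of a real space $U$, and a bar for complex conjugation.
Let $\cA$ be the algebra of complex-valued algebraic functions on $M$; its subalgebras are understood to contain the constants.
For $X\in\frakk$, set $R_X(x):=\frac{d}{dt}\big|_{t=0}e^{-tX}\cdot x$, and extend $X\mapsto R_X$ complex-linearly.
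The actions of $K$ on functions and on vector fields differentiate to $f\mapsto R_Xf$ and $V\mapsto[R_X,V]$, respectively, and
\begin{equation}\label{eq:action}
k\cdot(fR_Y)=(k\cdot f)R_{\Ad_kY}
\quad\mbox{and}\quad
[R_X,fR_Y]=(R_Xf)R_Y+fR_{[X,Y]}.
\end{equation}

The identity component of $K$ has open orbits, so it is transitive on the connected manifold $M$.
It has finite index in $K$, so it defines the same algebraic functions and vector fields.
From now on, we therefore take $K$ to be {\it connected}.

Fix a maximal abelian subalgebra $\frakt$ of $\frakk$.
Finite-dimensional complex $K$-modules are spanned by weight vectors, and weights take purely imaginary values on $\frakt$.
Let $\Delta$ be the (possibly empty) set of roots, $\Delta^+$ be a positive system, and $E_\alpha\in\frakk^\C$ be a nonzero root vector for each $\alpha\in\Delta^+$.
Then, $\frakk^\C$ is spanned by $\frakt$, the $E_\alpha$, and the $\overline{E_\alpha}$.
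Write $\frakk=\frakk_1\oplus\cdots\oplus\frakk_q$, where each $\frakk_j$ is a simple or a one-dimensional ideal.
Each $\frakk_j^\C$ is an irreducible $K$-module; we let $Y_j$ be a lowest weight vector of it, and $\beta_j\in\Delta\cup\{0\}$ be the weight of~$Y_j$.

\section{Invariant Lie subalgebras on compact homogeneous spaces}\label{sec:invariant}

A {\it highest weight function} of weight $\lambda$ is a nonzero $u\in\cA$ with $R_Hu=\lambda(H)u$ for $H\in\frakt$ and $R_{E_\alpha}u=0$ for $\alpha\in\Delta^+$.
We fix highest weight functions $u_1,\ldots,u_p$, of nonzero weights $\lambda_1,\ldots,\lambda_p$, such that
\begin{equation}\label{eq:u}
\mbox{the translates of the $u_i$ and of the $\bar u_i$ generate the algebra $\cA$.}
\end{equation}
Their existence is part of Lemma~\ref{lem:functions} below.
This section is devoted to the following criterion:

\begin{theorem}\label{thm:criterion}
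Let $\frakl$ be a $K$-invariant Lie subalgebra of $\xalg(M)$.
Suppose that for each pair $(i,j)$, there is an $n\in\N$, which may depend on the pair, such that $u_i^{n}R_{Y_j}$ and $u_i^{n+1}R_{Y_j}$ belong to $\frakl^\C$.
Then, $\frakl=\xalg(M)$.
\end{theorem}

\subsection{Algebraic functions and vector fields}

We begin with three standard facts (cf.~\cite[Subsections~2.1 and~2.3]{JC}).

\begin{lemma}\label{lem:functions}
The algebra $\cA$ is finitely generated, separates the points of $M$, and has no zero divisors.
Moreover, functions $u_1,\ldots,u_p$ as above exist.
\end{lemma}

\begin{proof}
Realize $K$ as a group of orthogonal $d\times d$ matrices.
The continuous functions on $K$ whose left translates span a finite-dimensional space are exactly the restrictions of polynomials on $\R^{d\times d}$~\cite[Chapter~III]{BtD}.
Fix $x\in M$, and let its stabilizer $K_x$ act on $\R^{d\times d}$ by right multiplication.
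Pulling back by $k\mapsto k\cdot x$ and averaging over $K_x$, we identify $\cA$ with the algebra of restrictions to $K$ of the $K_x$-invariant polynomials.
The invariant polynomials of a compact group acting linearly on a real vector space form a finitely generated algebra (Hilbert's theorem) and separate the orbits~\cite[Chapter~3, Section~4]{OV}.
This gives the first two properties.
The third holds because polynomials are real analytic on the connected manifold $K$.

A finite generating set of $\cA$ lies in a finite sum of irreducible $K$-submodules.
The trivial ones consist of constants and can be discarded.
Each of the others is spanned by the translates of a highest weight vector, whose weight is nonzero since $K$ is connected.
\end{proof}

\begin{lemma}\label{lem:fields}
The space $\xalg(M)^\C$ is spanned by the $fR_X$ with $f\in\cA$ and $X\in\frakk$.
\end{lemma}

\begin{proof}
These vector fields are algebraic by~\eqref{eq:action}.
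Let $(X_l)$ be an orthonormal basis of $\frakk$ for an $\Ad(K)$-invariant inner product.
The tensor $\sum_lR_{X_l}\otimes R_{X_l}$ is $K$-invariant, and it is positive definite on $T^*M$ by transitivity.
It is thus dual to a $K$-invariant Riemannian metric $\langle\cdot,\cdot\rangle$, which means that $V=\sum_l\langle V,R_{X_l}\rangle R_{X_l}$ for every vector field $V$.
If $V$ is algebraic, then so are the coefficients, because $k\cdot\langle V,R_X\rangle=\langle k\cdot V,R_{\Ad_kX}\rangle$.
\end{proof}

\begin{lemma}\label{lem:ideal}
If a $K$-invariant subspace $U$ of $\cA$ contains a nonzero ideal of $\cA$, then $U=\cA$.
\end{lemma}

\begin{proof}
Let $f\cA\subseteq U$ with $f\neq0$.
Choose a basis $(f_l)$ of the span of the translates of $f$ that is orthonormal for a $K$-invariant Hermitian product.
Since $U$ is invariant, it contains the ideal $\sum_lf_l\cA$.
This ideal contains $\sum_lf_l\bar f_l$, which is $K$-invariant and is therefore a nonzero constant.
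\end{proof}

\subsection{Multiples of one vector field}

Fix $H\in\frakt$, and say that an eigenfunction $f\in\cA$ of $R_H$ has {\it frequency} $a\in\R$ if $R_Hf=\mathrm iaf$.
Frequencies add under multiplication and change sign under conjugation.
The next lemma is the key step of the paper.

\begin{lemma}\label{lem:witt}
Let $\frakl$ be a Lie subalgebra of $\xalg(M)$, and $\cF:=\{f\in\cA\mid fR_H\in\frakl^\C\}$.
Suppose that $\cF$ contains
\begin{enumerate}
\item eigenfunctions $f_1,\ldots,f_s$ of $R_H$ that generate the algebra $\cA$, and
\item two powers $u^n$ and $u^{n+1}$, with $n\in\N$, of an eigenfunction $u\neq0$ of nonzero frequency.
\end{enumerate}
Then, $\cF$ contains a nonzero ideal of $\cA$.
\end{lemma}

\begin{proof}
If $f$ and $g$ have frequencies $a$ and $a'$, then $[fR_H,gR_H]=\mathrm i(a'-a)fgR_H$. Thus,
\begin{equation}\label{eq:rule}
\mbox{if $f,g\in\cF$ have different frequencies, then $fg\in\cF$.}
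\end{equation}
The space $\cF$ is closed under conjugation, so we may assume that $u$ has positive frequency.
Multiplying $u^{n+1}$ repeatedly by $u^n$, we obtain from~\eqref{eq:rule} that $u^{mn+1}\in\cF$ for all $m\in\N$.
Let $h$ be one of these powers whose frequency $b$ exceeds the absolute values of the frequencies of $f_1,\ldots,f_s$.
We claim that $h\bar h\cA\subseteq\cF$.

It suffices to show that $h\bar hg\in\cF$ for every monomial $g=g_1\cdots g_r$, where $r\geq0$ and $g_l\in\{f_1,\ldots,f_s\}$.
Suppose first that $g$ has nonnegative frequency, and list its factors with those of positive frequency first.
Then, every partial product $g_1\cdots g_l$ has nonnegative frequency, so each of the functions
$$
h,\quad hg_1,\quad hg_1g_2,\quad\ldots,\quad hg
$$
has frequency at least $b$.
The functions $g_1,\ldots,g_r$ and $\bar h$ belong to $\cF$ and have frequencies less than~$b$.
By~\eqref{eq:rule}, the displayed functions belong to $\cF$ one after another, and finally so does $hg\bar h$.
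If $g$ has negative frequency, then the same argument applies with all signs reversed: we start from $\bar h$, multiply by the factors of negative frequency first, and end with $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $j$, and let
$$
\Phi:=\{f\in\cA\mid fR_X\in\frakl^\C\mbox{ for all }X\in\frakk_j\}.
$$
This subspace is closed under conjugation, and it is $K$-invariant by~\eqref{eq:action}.
Since $j$ is arbitrary, Lemma~\ref{lem:fields} reduces the theorem to the equality $\Phi=\cA$.

\xc{Step 1: $\Phi$ contains two consecutive powers of each $u_i$.}
Being $K$-invariant, $\frakl^\C$ is stable under $\ad_{R_X}$ for $X\in\frakk^\C$.
Since $R_{E_\alpha}u_i=0$, it follows from~\eqref{eq:action} that
$$
[R_{E_\alpha},u_i^mR_Y]=u_i^mR_{[E_\alpha,Y]},\quad\mbox{for }\alpha\in\Delta^+,\ m\in\N,\mbox{ and }Y\in\frakk_j^\C.
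$$
The irreducible module $\frakk_j^\C$ is spanned by its lowest weight vector $Y_j$ and the iterated images of $Y_j$ under the $\ad_{E_\alpha}$~\cite[Section~20.2]{Humphreys}.
Hence, $u_i^mR_{Y_j}\in\frakl^\C$ implies that $u_i^m\in\Phi$.

\xc{Step 2: $\Phi$ generates the algebra $\cA$.}
By~\eqref{eq:u}, $\cA$ is generated by finitely many translates $v_1,\ldots,v_t$ of the $u_i$ and the $\bar u_i$.
By Step~1, for each $l$, there is an $n\in\N$ with $v_l^n,v_l^{n+1}\in\Phi$.
Every integer that is at least $n^2$ is a sum of copies of $n$ and $n+1$.
The subalgebra generated by $\Phi$ therefore contains all sufficiently high powers of each $v_l$, and hence, it contains the ideal $(v_1\cdots v_t)^m\cA$ for large $m$.
This ideal is nonzero by Lemma~\ref{lem:functions}, and the subalgebra is $K$-invariant, so the subalgebra is $\cA$ by Lemma~\ref{lem:ideal}.

\xc{Step 3: $\Phi=\cA$.}
We may assume that $\frakk_j$ acts nontrivially on $M$, since otherwise the assertion is obvious.
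Then, $\lambda_i(H)\neq0$ for some $i$ and some $H\in\frakt\cap\frakk_j$.
Indeed, if not, then each $u_i$ is a highest weight vector of weight zero for $\frakk_j$, and so it is annihilated by $\frakk_j$.
As $\frakk_j$ is real and $\Ad(K)$-invariant, it then annihilates $\cA$ by~\eqref{eq:u}, which is impossible because $\cA$ separates points.

We apply Lemma~\ref{lem:witt} to this $H$, noting that $\Phi\subseteq\cF$.
The invariant space $\Phi$ is spanned by weight vectors, and by Step~2 and Lemma~\ref{lem:functions}, finitely many of them generate $\cA$.
This is the first hypothesis of the lemma, and the second holds for $u=u_i$ by Step~1.
We obtain a nonzero $f\in\cA$ with $f\cA R_H\subseteq\frakl^\C$.
Translating by $k\in K$ gives
$$
(k\cdot f)\,\cA\,R_{\Ad_kH}\subseteq\frakl^\C.
$$
Since $\frakk_j$ is irreducible, it is spanned by finitely many elements $\Ad_{k_1}H,\ldots,\Ad_{k_r}H$.
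Thus, $\Phi$ contains the nonzero ideal $(k_1\cdot f)\cdots(k_r\cdot f)\cA$, and Lemma~\ref{lem:ideal} gives $\Phi=\cA$.
\end{proof}

\section{Explicit generators and the proof of Theorem~\ref{thm:main}}\label{sec:generators}

It remains to specify $T$ and the exponents in~\eqref{eq:generators}.
Choose $T\in\frakt$ such that the numbers $\alpha(T)$, for $\alpha\in\Delta$, are pairwise distinct and the numbers $\lambda_i(T)$ are nonzero; this excludes finitely many hyperplanes.
Rescale $T$ so that $|\lambda_i(T)|\geq1$ for all $i$.
Let $c$ be the largest of the numbers $|\lambda_i(T)|$ and $|\alpha(T)|$, fix an integer $N\geq3c$, and set
$$
n_{ij}:=N^{\,i+p(j-1)},\quad\mbox{for }1\leq i\leq p\mbox{ and }1\leq j\leq q.
$$
Theorem~\ref{thm:main} is contained in the following statement:

\begin{theorem}\label{thm:explicit}
With these choices, the vector fields $W_1$ and $W_2$ in~\eqref{eq:generators} generate $\xalg(M)$.
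\end{theorem}

\begin{proof}
Let $\frakw:=\Lie\{W_1,W_2\}\subseteq\xalg(M)$.
Enumerate the vector fields $R_{E_\alpha}$, $u_i^{n_{ij}}R_{Y_j}$, and $u_i^{n_{ij}+1}R_{Y_j}$ as $V_1,\ldots,V_r$, so that $2W_2=\sum_l(V_l+\overline{V_l})$.
By~\eqref{eq:action}, $R_{E_\alpha}$ has weight $\alpha$, and $u_i^mR_{Y_j}$ has weight $m\lambda_i+\beta_j$.
Let $z_l\in\mathrm i\R$ be the value at $T$ of the weight thus assigned to $V_l$.
Then, $[W_1,V_l]=z_lV_l$ and $[W_1,\overline{V_l}]=-z_l\overline{V_l}$.

\xc{Step 1: the numbers $|z_l|$ are positive and pairwise distinct.}
The numbers $|\alpha(T)|$, for $\alpha\in\Delta^+$, are distinct elements of $(0,c]$ by the choice of $T$.
For $n=n_{ij}$, we have that $n\geq N\geq3c\geq3$, $1\leq|\lambda_i(T)|\leq c$, and $|\beta_j(T)|\leq c$.
Since $\lambda_i(T)$ and $\beta_j(T)$ are purely imaginary, it follows that
$$
c<n-c\leq|n\lambda_i(T)+\beta_j(T)|<|(n+1)\lambda_i(T)+\beta_j(T)|\leq(n+2)c<Nn-c.
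$$
The intervals $[n-c,Nn-c)$ are disjoint for distinct powers $n$ of $N$, which proves the claim.

\xc{Step 2: $\frakw^\C$ contains every $V_l$ and $\overline{V_l}$.}
By Step~1, the $2r$ numbers $\pm z_1,\ldots,\pm z_r$ are distinct.
Take a polynomial $P$ that equals $2$ at $z_l$ and vanishes at the other $2r-1$ numbers.
Then, $V_l=P(\ad_{W_1})W_2\in\frakw^\C$, and $\frakw^\C$ is closed under conjugation.

\xc{Step 3: $\frakw$ is $K$-invariant.}
By Step~2, the complex Lie algebra $\frakw^\C$ is generated by $R_T$, the $V_l$, and the $\overline{V_l}$.
For $H\in\frakt$, the derivation $\ad_{R_H}$ multiplies each of these generators by a scalar, so it preserves $\frakw^\C$.
Also, $\frakw^\C$ contains the $R_{E_\alpha}$ and their conjugates.
Hence, $\frakw$ is stable under $\ad_{R_X}$ for all $X\in\frakk$.
For $V\in\frakw$, we then have that $e^X\cdot V=\exp(\ad_{R_X})V\in\frakw$, where the series is summed in the finite-dimensional span of the translates of $V$.
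The elements $e^X$ generate the connected group $K$, so $\frakw$ is $K$-invariant.

By Steps~2 and~3, Theorem~\ref{thm:criterion} applies to $\frakw$ and gives $\frakw=\xalg(M)$.
\end{proof}

We close by writing out~\eqref{eq:generators} in two cases.

\begin{example}
Let the torus $\R^m/2\pi\Z^m$ act on itself, so that $\cA$ consists of the trigonometric polynomials in $\theta_1,\ldots,\theta_m$.
Take $u_i=e^{\mathrm i\theta_i}$, $R_{Y_j}=\partial_j:=\partial/\partial\theta_j$, and $R_T=\sum_j\partial_j$.
Then, $c=1$, and with $n_{ij}=3^{\,i+m(j-1)}$, the generators are
$$
W_1=\sum_{j=1}^m\partial_j
\quad\mbox{and}\quad
W_2=\sum_{i,j=1}^m\bigl(\cos(n_{ij}\theta_i)+\cos((n_{ij}+1)\theta_i)\bigr)\,\partial_j.
$$
\end{example}

\begin{example}
Let $\mathrm{SO}_3(\R)$ act on $S^2$, so that $\cA$ consists of the polynomials in $x_1,x_2,x_3$, and let $R_{ab}:=x_a\,\partial/\partial x_b-x_b\,\partial/\partial x_a$.
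The function $u:=x_1+\mathrm ix_2$ and the vector field $Z:=R_{13}+\mathrm iR_{23}$ satisfy $R_{12}u=\mathrm iu$, $[R_{12},Z]=\mathrm iZ$, and $Zu=0$.
We can thus take $p=q=1$, $u_1=u$, $R_{E_\alpha}=Z$, $R_{Y_1}=\overline Z$, and $N=3$, which gives
$$
W_1=R_{12}
\quad\mbox{and}\quad
W_2=R_{13}+\operatorname{Re}\bigl((u^3+u^4)(R_{13}-\mathrm iR_{23})\bigr).
$$
\end{example}

\end{document}
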